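\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\sd}{\mathcal{S}}

\begin{document}

\title{Projective structures and a second order linear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A holomorphic atlas on a Riemann surface is {\it projective} if any two of
its charts are related, locally on their overlap, by a M\"obius
transformation. Each such atlas lies in a unique maximal one, and a maximal
projective atlas is called a {\it projective structure}.

Let $X$ be a compact connected Riemann surface of arbitrary genus, let
$\Delta\subset X\times X$ be the diagonal, and put
$L=K_{X\times X}(2\Delta)$. Biswas and Raina (\cite{BR}, Theorem 3.2) proved
that the extensions to $3\Delta$ of the canonical trivialisation of $L$ on
$2\Delta$ form an affine space for $H^0(X,K_X^2)$, canonically isomorphic to
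the affine space of projective structures on $X$.

We deduce this result [Theorem 3.2] from one local identity
[Proposition 2.4]. A chart $f$ gives a local section of $L$, which can be
written as
$$
\frac{df(x)\,df(y)}{(f(x)-f(y))^2}~=~\frac{dx\,dy}{E(x,y)^2},
$$
where $E(\,\cdot\,,y)$ is the solution of an equation $w''+3cw=0$ with value
$0$ and derivative $1$ at $y$. The equation shows at once that the
restriction of this section to $3\Delta$ records exactly the coefficient
$c$. The charts with a given $c$ are the ratios of two independent
solutions, so the correspondence comes down to changing a basis in a
two-dimensional vector space.

No result of \cite{BR} or of the theory of projective connections is
assumed. In particular, the fact that the projective structures form an
affine space is a conclusion of the argument. In Section 4 we compare the
proof with the earlier ones and say where its ingredients come from.

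\section{Charts and the line bundle $L$}

Let $p_1,p_2$ be the projections of $S=X\times X$, so that
$K_S=p_1^*K_X\otimes p_2^*K_X$ and $L=K_S(2\Delta)$. We work in the analytic
topology and regard the restrictions $L|n\Delta$ as sheaves on $X$.

By a {\it chart} we mean an injective holomorphic function $f$ on an open set
$U\subset X$. A chart $(U,z)$ is a {\it disc} if $z(U)$ is an open disc in
$\C$. On a disc, primes denote derivatives with respect to $z$. On
$U\times U$ we then write $x=z\circ p_1$, $y=z\circ p_2$, $t=x-y$ and
$dx\,dy=p_1^*dz\otimes p_2^*dz$.

Every chart $(U,f)$ trivialises $L$ over $U\times U$ by the section
$$
s_f~:=~\frac{p_1^*df\otimes p_2^*df}{(f\circ p_1-f\circ p_2)^2}.
\leqno{(2.1)}
$$
Its restriction to $3\Delta$ will be denoted by $[f]$. Since
$L(-2\Delta)|\Delta=K_S|\Delta=K_X^2$, there is an exact sequence
$$
0~\longrightarrow~K_X^2~\longrightarrow~L|3\Delta~\longrightarrow~
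L|2\Delta~\longrightarrow~0,
\leqno{(2.2)}
$$
in which $c\,dz^2$ is sent to the class of $c(y)\,dx\,dy$.

For a holomorphic function $c$ on a disc $(U,z)$, let $V_c$ be the space of
holomorphic solutions on $U$ of
$$
w''+3cw~=~0. \leqno{(2.3)}
$$
Recall that there is exactly one solution with prescribed value $a$ and
derivative $b$ at the centre. (Take the centre to be $0$. The problem reads
$(1-T)w=a+bz$, where $Tw(z)=-3\int_0^z(z-\zeta)c(\zeta)w(\zeta)\,d\zeta$. If
$|3c|\leq M$ for $|z|\leq r$, then $\|T^n\|\leq M^nr^{2n}/(2n)!$ in the
supremum norm there, so $\sum T^n$ inverts $1-T$.) Thus $\dim V_c=2$. The
Wronskian $u'v-uv'$ of a basis has derivative zero and does not vanish at
the centre, so it is a nonzero constant.

We say that a chart $f$ on $U$ {\it belongs to} $V_c$ if $f=u/v$ for some
basis $u,v$ of $V_c$. Everything will follow from the next statement.

\medskip
\noindent{\bf Proposition 2.4.}~{\it Let $(U,z)$ be a disc and let $f$ be a
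chart on $U$. Then

(a) $f$ belongs to $V_c$ for some $c$;

(b) for any $c$, the chart $f$ belongs to $V_c$ if and only if
$[f]=[z]+c\,dz^2$.}

\medskip
\noindent{\it Proof of part (a).}~Let $v$ be a holomorphic square root of
$1/f'$ and put $u=fv$. Then $u'v-uv'=f'v^2=1$, and differentiating gives
$u''v=uv''$. Hence $u,v$ is a basis of $V_c$ for $c=-v''/(3v)$.
$\hfill\Box$

\medskip
\noindent{\it Proof of part (b).}~Suppose that $f=u/v$ for a basis $u,v$ of
$V_c$. After multiplying $u$ and $v$ by the same constant, we have
$1=u'v-uv'=f'v^2$. Put
$$
E(x,y)~:=~u(x)v(y)-v(x)u(y)~=~v(x)v(y)\bigl(f(x)-f(y)\bigr).
$$
As $f'=v^{-2}$, the definition (2.1) becomes
$$
s_f~=~\frac{dx\,dy}{E(x,y)^2}. \leqno{(2.5)}
$$
As a function of $x$, $E$ solves (2.3), with value $0$ and derivative $1$ at
$x=y$. Therefore $\partial_x^2E=-3c(x)E=-3c(y)t+O(t^2)$, which gives
$$
E~=~t-\tfrac12c(y)t^3+O(t^4),\qquad E^{-2}~=~t^{-2}+c(y)+O(t).
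$$
Here $O(t^k)$ stands for $t^k$ times a function holomorphic near the
diagonal. Since $O(t)\,dx\,dy=O(t^3)s_z$ vanishes on $3\Delta$, we get
$[f]=[z]+c\,dz^2$.

Conversely, suppose that $[f]=[z]+c\,dz^2$. By (a), $f$ belongs to some
$V_{c_1}$, and what was just proved forces $c_1=c$. $\hfill\Box$

\medskip
The involution of $S$ exchanging the factors lifts to $L$ by exchanging
$p_1^*K_X$ and $p_2^*K_X$. We call the sections fixed by this lift {\it
symmetric}. Each $s_z$ is symmetric, and it restricts to $1$ under the
adjunction isomorphism $L|\Delta=\mathcal{O}_\Delta$.

\medskip
\noindent{\bf Corollary 2.6.}~{\it The sections $s_f|2\Delta$, for all charts
$f$, glue to a trivialisation $s_0$ of $L|2\Delta$. It is the only symmetric
section of $L|2\Delta$ equal to $1$ on $\Delta$.}

\medskip
\noindent{\bf Proof.}~The sections glue because, by Proposition 2.4,
$s_f|2\Delta=s_z|2\Delta$ over any disc $(U,z)$ in the domain of $f$. A
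section equal to $1$ on $\Delta$ is locally $(1+b(y)t)s_z$. The involution
changes the sign of $b(y)t$ modulo $t^2$, so symmetry means $b=0$.
$\hfill\Box$

\medskip
Thus $s_0$ is the {\it canonical trivialisation} in the sense of \cite{BR}.

\section{Projective structures and trivialisations on $3\Delta$}

Let $\wp$ be the set of projective structures on $X$, and let $\Q$ be the set
of sections of $L|3\Delta$ which restrict to $s_0$. These sections equal $1$
on $\Delta$, so all of them are trivialisations.

We recall how the sum of $P\in\wp$ and $\gamma\in H^0(X,K_X^2)$ is defined
(\cite{G}, Section 9). The charts of $P+\gamma$ are the charts $f$ which
satisfy, in local coordinates $z$ taken from $P$, the equation
$$
\sd_z(f)\,dz^2~=~\gamma,\qquad\mbox{where}\quad
\sd_z(f):=\Bigl(\frac{f''}{f'}\Bigr)'-\frac12\Bigl(\frac{f''}{f'}\Bigr)^2.
\leqno{(3.1)}
$$
We use only this definition. The proof will show that it does produce a
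projective structure and that it makes $\wp$ an affine space.

\medskip
\noindent{\bf Theorem 3.2}~(Biswas--Raina).~{\it Let $X$ be a compact
connected Riemann surface of any genus $g$. Then $\Q$ and $\wp$ are nonempty
affine spaces for $H^0(X,K_X^2)$. There is a canonical bijection
$F:\wp\rightarrow\Q$, such that a chart $f$ lies in $P$ if and only if
$[f]=F(P)$ over the domain of $f$. It is an affine isomorphism, with}
$$
F(P+\gamma)~=~F(P)+\frac{\gamma}{6}. \leqno{(3.3)}
$$

\noindent{\bf Proof.}~We first draw two consequences from Proposition 2.4.

\smallskip
(i) {\it Two charts $f,h$ on a disc satisfy $[f]=[h]$ if and only if $h$ is a
M\"obius transform of $f$.} Indeed, write $f=u/v$ for a basis $u,v$ of some
$V_c$. Then $[h]=[f]$ if and only if $h$ is the ratio of a basis of the same
space $V_c$, and these ratios are exactly the M\"obius transforms of $u/v$.

\smallskip
(ii) {\it Near any point, any $q\in\Q$ is of the form $[f]$.} Indeed, on a
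disc centred at the point, $q=[z]+c\,dz^2$ for some $c$, by (2.2). Choose a
basis $u,v$ of $V_c$ with $v\neq0$ at the centre. The Wronskian is nonzero,
so $f=u/v$ is a chart on a smaller disc, and there $[f]=q$.

\smallskip
For $P\in\wp$, the sections $[f]$, $f\in P$, glue by (i) to an element
$F(P)\in\Q$. For $q\in\Q$, the charts $f$ with $[f]=q$ cover $X$ by (ii), and
they form a maximal projective atlas by (i). These two constructions are
inverse to each other, so $F$ is a bijection.

To compare with (3.1), let $f$ belong to $V_c$. As in the proof of
Proposition 2.4, we have $f'=v^{-2}$ with $v\in V_c$. Then $f''/f'=-2v'/v$,
and so
$$
\sd_z(f)~=~-2v''/v~=~6c .
$$
For $z\in P$ we have $[z]=F(P)$, so equation (3.1) says precisely that
$[f]=F(P)+\gamma/6$. Its solutions are therefore the charts of the projective
structure $F^{-1}(F(P)+\gamma/6)$. Hence $P+\gamma$ is well defined and (3.3)
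holds.

By (2.2), the action of $H^0(X,K_X^2)$ on $\Q$ is free and transitive,
provided that $\Q$ is nonempty. By (3.3) the same is then true for $\wp$. It
remains to find one element of either set. If $g=0$, then $X=\C P^1$, which
has the projective atlas $\{z,1/z\}$. If $g=1$, the injective local primitives
of a nowhere vanishing holomorphic $1$-form are a projective atlas. If
$g\geq2$, then $\deg K_X>0$, and Serre duality gives
$H^1(X,K_X^2)=H^0(X,K_X^{-1})^*=0$. So $s_0$ lifts in (2.2) to an element of
$\Q$. $\hfill\Box$

\medskip
\noindent{\bf Remark 3.4.}~The section $s_f$ is the pullback by $f\times f$
of the standard section $dx\,dy/(x-y)^2$ on $\C P^1\times\C P^1$. Hence $F$
is the map (3.5) of \cite{BR}, and (3.3), with its factor $1/6$, is
Lemma 3.6 of that paper.

\medskip
\noindent{\bf Remark 3.5.}~The function $E$ is unaffected by a change of
basis of determinant $1$, so it depends only on $c$. By (2.5), two charts on
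a disc with $[f]=[h]$ therefore have $s_f=s_h$. It follows that every element
of $\Q$ extends canonically to a trivialisation of $L|n\Delta$ for all
$n\geq 3$. Together with Corollary 2.6, this recovers Theorem 2.1 of
\cite{BR} without the use of the Jacobian.

\section{Relation with earlier proofs}

The proof in \cite{BR} is preceded by a study of $L$ through the theta
divisor, which the main theorem does not really need. With that removed, one
is left with the shortest earlier argument known to us (its construction is
summarised in \cite{BCFP}, Section 2). It defines $F$, checks (3.3), and
concludes that $F$ is bijective because $\wp$ is already known to be an
affine space. Written out in full, it rests on five local facts:
\begin{enumerate}
\item the M\"obius invariance of $dx\,dy/(x-y)^2$;
\item the expansion of $s_f$ along the diagonal in terms of $f'$, $f''$ and
$f'''$;
\item the chain rule for the Schwarzian derivative;
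\item the fact that the Schwarzian derivative vanishes exactly on M\"obius
transformations;
\item the local solvability of the equation $\sd_z(f)=6c$, obtained by
passing to the linear equation (2.3).
\end{enumerate}
The last three enter through the reference to \cite{G}. The present proof
keeps only the passage to the linear equation, which was needed in any case.
Formula (2.5) makes that step do the work of the other four, and it yields
the inverse of $F$ explicitly. No chart is expanded in a Taylor series, and
the bijection is established before any Schwarzian derivative is computed.
That derivative occurs once, to match the customary definition of $P+\gamma$.

A second route goes through opers (\cite{BD}; \cite{FB}, Section 8.2;
\cite{BB}, Section 2), and it is the closest to ours. There one chooses a
square root of $K_X$ and raises an element of $\Q$ to the power $3/2$. The
result is read, by a residue formula, as a differential operator
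$K_X^{-1/2}\rightarrow K_X^{3/2}$, and one then appeals to the equivalence
between such operators and projective structures. Here equation (2.3) is used
on one disc at a time, and its behaviour under a change of coordinate is never
needed, because the condition $[f]=q$ involves no coordinate. So neither
half-order differentials, nor the residue formula, nor that equivalence is
required.

The ingredients themselves are classical. The description of charts as ratios
of solutions, with the substitution $v=(f')^{-1/2}$, goes back at least to
Schwarz; see \cite{HS} for its use on Riemann surfaces. The passage from a
bidifferential to a projective connection is found in \cite{HS}, \cite{F} and
\cite{T}. The function $E$ is the pullback by $f$ of the prime form of
$\C P^1$, and the appearance of a projective connection as the cubic
coefficient of a prime form is in \cite{F}, Chapter II. Identity (2.5) is also
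familiar from the theory of Hill's equation, and we do not claim it as new.
The argument for nonemptiness is the standard one, as in \cite{G}. What this
note adds is the observation that (2.5) alone accounts for the whole local
content of the theorem.

\end{document}
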